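\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}
\usepackage[colorlinks,linkcolor=red,citecolor=blue]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cZ}{\mathcal{Z}}

\title[Strong instability for the XFEL equation]{Unconditional strong instability of standing waves for the X-ray free electron laser Schr\"odinger equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study the ground state standing waves $e^{i\omega t}u(x)$ of
\[
i\partial_t\psi=-\Delta\psi+b^2(x_1^2+x_2^2)\psi+\frac{\lambda_1}{|x|}\psi+\lambda_2(|\cdot|^{-1}\ast|\psi|^2)\psi-\lambda_3|\psi|^p\psi,\quad x\in\R^3,
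\]
with $\lambda_3>0$ and $\frac43\le p<4$. For $b\ne0$, Cao, Feng and Luo proved strong instability when $\lambda_1=0\le\lambda_2$, assuming an inequality between two variational levels whose validity they left open. We show that for $\lambda_1,\lambda_2\ge0$ and $p\ge4/\sqrt5$, a range that contains the cubic case, every ground state is strongly unstable, for every $b$ and every $\omega>0$. The proof uses an anisotropic virial weight. For coefficients of arbitrary sign we obtain strong instability at large frequency for all $p>\frac43$, while for $p=\frac43$ the sign of an explicit constant decides. We also determine when the assumed inequality is true. It always holds if $p\ge\frac49(1+\sqrt{10})$, and for smaller $p$ we find, up to constant factors, the field strength at which it fails.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

This paper deals with the nonlinear Schr\"odinger equation
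\begin{equation}\label{nls}
i\partial_t\psi=-\Delta\psi+b^2|y|^2\psi+\frac{\lambda_1}{|x|}\psi+\lambda_2(|\cdot|^{-1}\ast|\psi|^2)\psi-\lambda_3|\psi|^p\psi,\qquad x=(y,z)\in\R^2\times\R.
\end{equation}
It was studied by Cao, Feng and Luo \cite{CFL} as a model for an electron beam in an X-ray free electron laser (XFEL). The partial confinement comes from a constant magnetic field. The last three terms describe a nucleus, the self-interaction of the beam and an exchange correction, and the physical signs are $\lambda_1,\lambda_2,\lambda_3\ge0$. Throughout, $b,\lambda_1,\lambda_2$ are real, $\lambda_3>0$, $\frac43\le p<4$, and the frequency $\omega$ satisfies
\begin{equation}\label{freq}
\omega>0,\qquad\text{and}\qquad \omega\ge\lambda_1^2\ \text{ if }\lambda_1<0 .
\end{equation}

We write $A_y(v)=\|\nabla_yv\|_{L^2}^2$, $A_z(v)=\|\partial_zv\|_{L^2}^2$, $A=A_y+A_z$, $M(v)=\|v\|_{L^2}^2$, and
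\begin{align*}
W(v)&=b^2\int|y|^2|v|^2dx, & P(v)&=\frac{\lambda_1}{2}\int\frac{|v|^2}{|x|}dx,\\
H(v)&=\frac{\lambda_2}{4}\iint\frac{|v(x)|^2|v(x')|^2}{|x-x'|}dxdx', & N(v)&=\frac{\lambda_3}{p+2}\int|v|^{p+2}dx .
\end{align*}
The energy space is $X=\{v\in H^1(\R^3):b|y|v\in L^2\}$, with $\|v\|_X^2=A+M+W$. The energy and the action are
\[
E=\tfrac12(A+W)+P+H-N,\qquad S=E+\tfrac\omega2M ,
\]
and $e^{i\omega t}u$ solves \eqref{nls} exactly when $S'(u)=0$. Such a $u$ is a zero of the functionals
\begin{align*}
I&=A+W+\omega M+2P+4H-(p+2)N,\\
Q&=A-W+P+H-\tfrac{3p}{2}N,\\
K&=Q+\tfrac32I=\tfrac52A+\tfrac12W+\tfrac32\omega M+4P+7H-(3p+3)N,
\end{align*}
see \cite[Lemma 2.6]{CFL}. We call $u$ \emph{strongly unstable} if it is a limit in $X$ of initial data whose solutions blow up in finite time.

A repulsive nucleus drives minimizing sequences in $X$ to infinity \cite[Remark 1.10]{CFL}. We therefore put $\cX=X$ if $\lambda_1\le0$, and $\cX=\{v\in X:v(-x)=v(x)\}$ if $\lambda_1>0$. By a \emph{ground state} we mean a minimizer of
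\[
d=d(\omega)=\inf\{S(v):v\in\cX\setminus\{0\},\ K(v)=0\}.
\]
The next proposition extends \cite[Proposition 1.9]{CFL}, where $\lambda_1=0\le\lambda_2$.

\begin{proposition}\label{prop:gs}
Ground states satisfy $S'(u)=0$ and have least action among the nontrivial solutions in $\cX$. If $\lambda_1\le0$, they exist for every $\omega$ satisfying \eqref{freq}. If $\lambda_1>0$, they exist for all sufficiently large $\omega$.
\end{proposition}

Let us review what is known about their instability. For $b=0$ and $\lambda_1,\lambda_2\ge0$ one can follow the method of Berestycki and Cazenave \cite{BC}, see \cite[Theorem 1.4]{CFL}. For $b\ne0$ that method breaks down, and two kinds of hypotheses have been used instead. The first goes back to Zhang \cite{Zhang} and concerns the cross-constrained level
\[
\alpha=\alpha(\omega)=\inf\{S(v):v\in\cX,\ K(v)<0,\ Q(v)=0\}.
\]
The second concerns the sign of
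\[
\Gamma=4W-P-H-\tfrac{3p(3p-4)}{4}N,
\]
which equals $\partial_s^2S(s^{3/2}v(s\,\cdot))|_{s=1}$ when $Q(v)=0$. Theorem 1.11 of \cite{CFL} states that, for $\lambda_1=0\le\lambda_2$, a ground state $u$ is strongly unstable provided that
\begin{equation}\label{hyp}
\alpha(\omega)\ge d(\omega),\qquad\text{and in addition }\ \Gamma(u)\le0\ \text{ if }p<2 .
\end{equation}
The hypothesis \eqref{hyp} is not verified there for any $\omega$. Remarks 1.12 and 1.13 of \cite{CFL} ask for which $\omega$ one has $\alpha\ge d$, what happens when $\alpha<d$, and what happens when $\lambda_1<0$ or $\lambda_2<0$.

More is known without the Hartree term. Ohta \cite{Ohta1} proved that $\Gamma(u)\le0$ implies strong instability for the full harmonic potential. Results of the same kind are due to Fukaya and Ohta \cite{FaO} for an attractive inverse power potential, and to Dinh \cite{Dinh} for a constant magnetic field. With only one confined direction, Ohta \cite{Ohta2} treated all frequencies, see also \cite{AC}. That argument needs a nonlinearity which is at least mass-critical in the free variables, which for \eqref{nls} would mean $p\ge4$. For $\lambda_1=\lambda_2=0$, orbital stability and instability near the two ends of the frequency range are studied in \cite{BBJV,SH,Zhong}.

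Our main result removes \eqref{hyp} and allows all the physical signs.

\begin{theorem}\label{th:main}
Let $\lambda_1,\lambda_2\ge0$ and $\frac4{\sqrt5}\le p<4$. Then for every $b\in\R$ and every $\omega>0$, every ground state is strongly unstable. Moreover, if $\psi_0\in\cX$, $|x|\psi_0\in L^2$ and $S(\psi_0)<d$, then the solution of \eqref{nls} with datum $\psi_0$ blows up in finite time if and only if $K(\psi_0)<0$.
\end{theorem}

\noindent\textbf{Remark 1.1.}
We apply the virial identity with the weight $|y|^2+\theta z^2$, where $\theta=\frac{2p}{4-p}$. Virial identities in selected directions appear in \cite{Martel,Ohta2}. The point of this particular $\theta$ is that the associated functional $Q_\theta$ makes both $A_z$ and $N$ cancel in $2\theta S-Q_\theta$. The sign of $Q_\theta$ on $\{S<d,\ K<0\}$ can then be read off from a minimization over three scaling parameters.

\medskip
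Next we allow arbitrary signs and all powers. Let $R$ be the positive radial $H^1$ solution of $-\Delta R+R=\lambda_3R^{p+1}$, which is unique by \cite{Kwong}.

\begin{theorem}\label{th:large}
Let $b,\lambda_1,\lambda_2\in\R$, and set $\kappa=P(R)+H(R)$. The following hold for all sufficiently large $\omega$.
\begin{enumerate}
\item If $p>\frac43$, or if $p=\frac43$ and $\kappa>0$, every ground state is strongly unstable.
\item If $p=\frac43$ and $\kappa<0$, every ground state has a neighbourhood in $X$ consisting of data of global solutions.
\end{enumerate}
\end{theorem}

We then return to \eqref{hyp}. Put $q=16+8p-9p^2$, and let $p_0=\frac49(1+\sqrt{10})\approx1.850$ be the positive zero of $q$. Note that $4/\sqrt5\approx1.789$. Define
\[
\beta=\omega+\lambda_2^{\frac p{2p-2}}\quad\text{if }p>\tfrac43,\qquad\qquad
\beta=\lambda_2^{1/2}(\omega+\lambda_2^2)^{3/4}\quad\text{if }p=\tfrac43 .
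\]

\begin{theorem}\label{th:cross}
Let $\lambda_1=0$, $\lambda_2\ge0$ and $\omega>0$.
\begin{enumerate}
\item If $\alpha\ge d$, every ground state $u$ is strongly unstable and satisfies $\Gamma(u)\le0$.
\item If $p_0\le p<4$, then $\alpha\ge d$ for all $b$ and $\omega$.
\item If $\frac43\le p<p_0$, there are $c_*,C_*>0$, depending only on $p$ and $\lambda_3$, with the following properties. If $|b|<c_*\beta$, then $\alpha\ge d$. If $|b|>C_*\beta$, then $\alpha<d$, and $\Gamma(u)>0$ for every ground state $u$.
\end{enumerate}
\end{theorem}

\noindent\textbf{Remark 1.2.}
Part (1) contains \cite[Theorem 1.11]{CFL} and shows that the second half of \eqref{hyp} is redundant. By (3), if $\frac43\le p<p_0$, $\lambda_2>0$ and $|b|\le c_*\lambda_2^{p/(2p-2)}$, then strong instability holds at all positive frequencies. The exponent $p_0$ is known from the theory of orbital instability for the pure power equation, see \cite{GR,FO}.

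\medskip
\noindent\textbf{Remark 1.3.}
Let $4/\sqrt5\le p<p_0$ and $|b|>C_*\beta$. Then both $\alpha\ge d$ and $\Gamma(u)\le0$ are false, and yet the ground states are strongly unstable by Theorem \ref{th:main}. So that theorem goes beyond both criteria, even when $\lambda_1=\lambda_2=0$.

\medskip
Our last result gives an explicit test for the remaining powers. It also shows that $4/\sqrt5$ cannot be replaced by $\frac43$ in Theorem \ref{th:main}, nor by a number too close to $\frac43$.

\begin{theorem}\label{th:low}
\begin{enumerate}
\item Let $\lambda_1,\lambda_2\ge0$ and $\frac43<p<\frac4{\sqrt5}$. A ground state $u$ is strongly unstable if
\begin{equation}\label{test}
(9p^2-16)\,\omega M(u)\ge2qE(u).
\end{equation}
\item Let $\lambda_1=\lambda_2=0$ and $b\ne0$. There is $p_1>\frac43$ such that, for each $p\in[\frac43,p_1)$, some ground state of positive frequency is not strongly unstable.
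\end{enumerate}
\end{theorem}

\noindent\textbf{Remark 1.4.}
If $\lambda_1=\lambda_2=0$, the left side of \eqref{test} minus the right side equals $-4p\,\Gamma(u)$, so \eqref{test} reduces to the condition of \cite{Ohta1}. We do not know the optimal exponent in Theorem \ref{th:main}. We also leave open the case $p=\frac43$, $\kappa=0$ of Theorem \ref{th:large}, and the existence of even ground states for $\lambda_1>0$ when $\omega$ is not large.

\medskip
Section 2 collects the variational facts and a blow-up criterion. Proposition \ref{prop:gs} is proved in Section 3, Theorem \ref{th:main} in Section 4 and Theorem \ref{th:large} in Section 5. Section 6 contains the proofs of Theorems \ref{th:cross} and \ref{th:low}.

\section{Preliminaries}

Equation \eqref{nls} is locally well posed in $X$, it conserves $M$ and $E$, and a solution that stays bounded in $X$ is global \cite[Proposition 2.1]{CFL}. By uniqueness the flow preserves $\cX$. We use the standard inequalities
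\begin{equation}\label{ineq}
|P|\le\tfrac{|\lambda_1|}{2}(AM)^{\frac12},\quad |H|\le C|\lambda_2|A^{\frac12}M^{\frac32},\quad N\le CA^{\frac{3p}4}M^{1-\frac p4},\quad b^2M^2\le AW,
\end{equation}
and the algebraic identities
\begin{align}
2S-Q&=2W+\omega M+P+H+\tfrac{3p-4}{2}N,\label{id1}\\
S-\tfrac2{3p}Q&=\tfrac{3p-4}{6p}A+\tfrac{3p+4}{6p}W+\tfrac\omega2M+\tfrac{3p-2}{3p}(P+H),\label{id2}\\
\tfrac23K-\tfrac53Q=I-Q&=2W+\omega M+P+3H-\tfrac{4-p}{2}N,\label{id3}\\
\Gamma&=2(I-Q)+\tfrac q4N-2\omega M-3P-7H.\label{id4}
\end{align}
For $\mu>0$, the substitution $\psi\mapsto\mu^{-1/p}\psi(t/\mu,x/\sqrt\mu)$ changes the parameters by
\begin{equation}\label{scale}
(\omega,b,\lambda_1,\lambda_2)\longmapsto(\omega/\mu,\ b/\mu,\ \mu^{-1/2}\lambda_1,\ \mu^{2/p-2}\lambda_2).
\end{equation}
It multiplies each of $A,W,\omega M,P,H,N$, and hence $d$ and $\alpha$, by $\mu^{1/2-2/p}$. For $p=\frac43$ it preserves $M$.

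As in \cite{CFL}, where an idea of Ruiz \cite{Ruiz} is adapted, let $v^s(x)=s^3v(sx)$, so that $s\partial_sS(v^s)=K(v^s)$. To treat both signs of $\lambda_2$ we eliminate the Hartree term and set
\[
T=S-\tfrac17K=\tfrac17\big(A+3W+2\omega M+3P+(3p-4)N\big).
\]
By \eqref{freq} and \eqref{ineq} we have $P\ge-\frac14(A+\omega M)$. Hence $28T\ge A+W+\omega M$, and
\begin{equation}\label{mono}
\begin{aligned}
-s^8\partial_s\big(s^{-7}K(v^s)\big)=7s\partial_sT(v^s)&=\big[5A+3W+6\omega M+12P+(3p-4)(3p+3)N\big](v^s)\\
&\ge2\,[A+W+\omega M](v^s).
\end{aligned}
\end{equation}
Moreover,
\begin{equation}\label{lower}
v\ne0,\ K(v)\le0\quad\Longrightarrow\quad c\le A+\omega M\le14|H|+(6p+6)N .
\end{equation}
The first inequality here follows from the second and \eqref{ineq}. The constant $c>0$ is uniform when $\omega=1$ and $\lambda_2$ stays bounded.

\begin{lemma}\label{lem:var}
\begin{enumerate}
\item We have $0<d<\infty$ and $d=\inf_{v\in\cX\setminus\{0\}}\sup_{s>0}S(v^s)$. If $v\neq0$ and $K(v)=0$, then $K(v^s)$ has the sign of $1-s$.
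\item If $v\in\cX\setminus\{0\}$ and $K(v)\le0$, then $T(v)\ge d$.
\item If $v_k\in\cX$, $c\le\|v_k\|_X\le C$ and $\limsup K(v_k)\le0$, then $\liminf T(v_k)\ge d$.
\item Every ground state $u$ satisfies $S'(u)=0$.
\end{enumerate}
\end{lemma}

\begin{proof}
For $v\ne0$, the function $s^{-7}K(v^s)$ is positive for small $s$, and strictly decreasing by \eqref{mono}. If it has a zero, $S(v^s)$ is maximal there. If not, $S(v^s)\ge T(v^s)\to\infty$ as $s\to\infty$. A zero exists when $p>\frac43$. For $p=\frac43$ it exists when $H(v)<N(v)$, which holds for small multiples of any nonzero function. Since $S=T\ge c$ on $\{K=0\}\setminus\{0\}$ by \eqref{lower}, we get (1). In (2) the zero lies in $(0,1]$, and $T(v^s)$ is increasing.

For (3), fix $s>1$. By \eqref{mono}, $K(v_k^s)<0$ for large $k$, so $T(v_k^s)\ge d$. As $T(v_k^s)-T(v_k)=O(s-1)$ uniformly in $k$, it remains to let $s\to1$.

For (4), suppose that $S'(u)\varphi<0$ for some $\varphi\in\cX$. Choose $\delta>0$ small and then $t>0$ small. Then $S(u^s+t\varphi)<S(u^s)\le d$ for $|s-1|\le\delta$, while $K(u^s+t\varphi)$ has opposite signs at $s=1\pm\delta$. This contradicts the definition of $d$. If $u$ is even, $S'(u)$ also vanishes on odd functions.
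\end{proof}

Consider the open subsets
\[
\cA=\{v\in\cX:S(v)<d,\ K(v)>0\},\qquad \cB=\{v\in\cX:S(v)<d,\ K(v)<0\}
\]
of $\cX$. Along a continuous path in $\cX\setminus\{0\}$ on which $S<d$, the functional $K$ cannot vanish. So $\cA$ and $\cB$ are invariant under the flow. Solutions in $\cA$ are global, because $T<d$ there. For an interval $J\subset(0,\infty)$ we put $\cB_J=\{v\in\cB:M(v)\in J\}$.

For $a=(a_0,a_1,a_2)\in\R^3$ and a functional $F$, define
\[
(U_av)(y,z)=e^{a_0+a_1+a_2/2}\,v(e^{a_1}y,e^{a_2}z),\qquad D_jF(v)=\partial_{a_j}F(U_av)\big|_{a=0}.
\]
The maps $U_a$ form a group acting on $\cX$. With $\sigma(x)=z^2/|x|^2\in[0,1]$ and a polynomial $g$, write
\[
\langle g(\sigma)\rangle=\frac{\lambda_1}2\int g(\sigma(x))\frac{|v|^2}{|x|}dx+\frac{\lambda_2}4\iint g(\sigma(x-x'))\frac{|v(x)|^2|v(x')|^2}{|x-x'|}dxdx' .
\]
Thus $\langle1\rangle=P+H$. Changing variables and differentiating the kernels, we find
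\begin{equation}\label{kernel}
(D_1+D_2)\langle g\rangle=\langle g\rangle,\qquad D_2\langle g\rangle=\langle\sigma g-2\sigma(1-\sigma)g'\rangle .
\end{equation}
In particular $D_0S=I$, and
\[
Y:=D_1S=A_y-W+\langle1-\sigma\rangle-pN,\qquad Z:=D_2S=A_z+\langle\sigma\rangle-\tfrac p2N .
\]
Put $Q_\theta=Y+\theta Z$, so that $Q_1=Q$. For solutions with $|x|\psi_0\in L^2$ we have the virial identity
\begin{equation}\label{virial}
\frac{d^2}{dt^2}\int(|y|^2+\theta z^2)|\psi|^2dx=8Q_\theta(\psi).
\end{equation}
For $\theta=1$ this is \cite[Lemma 2.2]{CFL}. Its proof (see \cite[Section 6.5 and Remark 9.2.10]{Caz}) applies to each coordinate separately. For the weight $z^2$ it gives $8A_z-4\int z\,\partial_zV\,|\psi|^2dx=8Z$, where $V$ is the total real potential multiplying $\psi$ in \eqref{nls}.

The next lemma reduces blow-up to a sign condition.

\begin{lemma}\label{lem:blow}
Let $\theta>0$, and suppose that $Q_\theta<0$ on $\cB_J$. Then
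\begin{equation}\label{key}
Q_\theta(v)\le2\theta\,(S(v)-d)\qquad\text{for all }v\in\cB_J,
\end{equation}
and every solution with $\psi_0\in\cB_J$ and $|x|\psi_0\in L^2$ blows up in finite time. A ground state $u$ is strongly unstable if $(M(u),M(u)+\delta)\subset J$ for some $\delta>0$.
\end{lemma}

\begin{proof}
Let $v\in\cB_J$. For $\tau\in\R$, the function $e^{i\tau|z|}v$ lies in $\cX$. It has the same $A_y,M,W,N$ and $\langle g\rangle$ as $v$, while $A_z$ changes by $r=2j\tau+M\tau^2$ for some real $j$. On a half-line where $j\tau\ge0$, $r$ increases from $0$ to $\infty$. Then $S$ increases by $r/2$ and $Q_\theta$ by $\theta r$. If \eqref{key} failed, $Q_\theta$ would reach $0$ while $S$ is still below $d$. The path up to that point lies in $\cB_J$, which contradicts the assumption.

By invariance, \eqref{virial} and \eqref{key}, the nonnegative integral in \eqref{virial} has second derivative at most $16\theta(S(\psi_0)-d)<0$. So the solution is not global. Finally, $u^s\to u$ in $X$ as $s\to1^+$. For $s>1$ close to $1$, $u^s$ is an interior point of $\cB_J$, by Lemma \ref{lem:var}(1) and $M(u^s)=s^3M(u)$. It can therefore be approximated by compactly supported elements of $\cB_J$.
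\end{proof}

\section{Existence of ground states}

We mark with a superscript $\infty$ the functionals, and the level on $X$, obtained by replacing $\lambda_1$ with $0$. The first step of the next proof is taken from \cite[Section 6]{CFL}.

\begin{lemma}\label{lem:exist}
The level $d$ is attained if $\lambda_1\le0$, or if $\lambda_1>0$ and $d<2d^\infty$.
\end{lemma}

\begin{proof}
Let $v_k\in\cX\setminus\{0\}$, $K(v_k)=0$ and $T(v_k)\to d$. The sequence is bounded, so we may assume $v_k\rightharpoonup u$. Suppose first that $u\ne0$. The Brezis--Lieb lemma and its Hartree version \cite[Lemmas 2.3 and 2.4]{CFL} give
\[
T(v_k-u)\to d-T(u)<d,\qquad K(v_k-u)\to-K(u).
\]
Lemma \ref{lem:var}(2), applied to $v_k-u$, excludes $K(u)>0$. Hence $T(u)\ge d$, so $v_k\to u$ in $X$ and $u$ is a minimizer.

Now let $v_k\rightharpoonup0$, so that $P(v_k)\to0$. By \eqref{lower}, the bound $|H|\le C\|v\|_{L^{12/5}}^4$ and interpolation, $\|v_k\|_{L^{p+2}}\ge c$. By Lions' lemma \cite{Lions84} if $b=0$, and by \cite[Lemma 3.4]{BBJV} if $b\ne0$, a subsequence satisfies $v_k(\cdot+\xi_k)\rightharpoonup w\neq0$ in $X$. Here $|\xi_k|\to\infty$, and $\xi_k$ lies on the $z$-axis if $b\ne0$.

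If $\lambda_1=0$, we apply the first step to the translated sequence. If $\lambda_1<0$, Lemma \ref{lem:var}(3) for $K^\infty$ gives $d\ge d^\infty$. But a minimizer $u^\infty$ for $d^\infty$ has $K(u^\infty)<0$, so $d\le T(u^\infty)<d^\infty$, a contradiction.

If $\lambda_1>0$, the functions $r_k(x)=v_k(x)-w(x-\xi_k)-w(-x-\xi_k)$ are even, and $P(r_k)\to0$. Applying the Brezis--Lieb lemma around $\xi_k$ and around $-\xi_k$, we get
\[
T(r_k)\to d-2T^\infty(w),\qquad K(r_k)\to-2K^\infty(w).
\]
As before, $K^\infty(w)>0$ is impossible. So $d\ge2T^\infty(w)\ge2d^\infty$, contrary to the assumption.
\end{proof}

A superscript $0$ refers to the problem on $H^1$ with $\omega=1$ and $b=\lambda_1=\lambda_2=0$. Its least action solutions are $R$ up to phase and translation \cite{Caz,Kwong}, so $d^0=S^0(R)$.

\begin{lemma}\label{lem:limit}
Let $\omega=1$ and $(b,\lambda_1,\lambda_2)\to0$. Then $d\to d^0$, and
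\begin{equation}\label{upper}
d\le d^0+P(R)+H(R)+O(b^2)+o(|\lambda_1|+|\lambda_2|).
\end{equation}
Ground states $u$ stay bounded in $H^1$ and satisfy $W(u)\to0$.
\end{lemma}

\begin{proof}
The function $K(R^s)$ vanishes at some $s=1+o(1)$. For this $s$,
\[
d\le S(R^s)\le d^0+\tfrac s2W(R)+s^4P(R)+s^7H(R),
\]
which gives \eqref{upper}. Take $v\ne0$ with $K(v)=0$ and $T(v)=d+o(1)$. Then $c\le\|v\|_{H^1}\le C$, so $P(v),H(v)\to0$ and $K^0(v)\le o(1)$. By Lemma \ref{lem:var}(3),
\[
d=T^0(v)+\tfrac37W(v)+o(1)\ge d^0+\tfrac37W(v)+o(1).
\]
Together with \eqref{upper}, this proves the remaining claims.
\end{proof}

\begin{proof}[\textbf{Proof of Proposition \ref{prop:gs}}]
The first assertion follows from Lemma \ref{lem:var}(4), since all solutions satisfy $K=0$. By \eqref{scale} with $\mu=\omega$ and Lemma \ref{lem:limit}, $d/d^\infty\to1$ as $\omega\to\infty$. Existence now follows from Lemma \ref{lem:exist}.
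\end{proof}

\section{Strong instability of standing waves for all frequencies}

In this section $\lambda_1,\lambda_2\ge0$, and
\[
\theta=\frac{2p}{4-p},\qquad \eta=\theta-1=\frac{3p-4}{4-p}.
\]
Since $p(1+\frac\theta2)=2\theta$, we have $Q_\theta=A_y+\theta A_z-W+\langle1+\eta\sigma\rangle-2\theta N$. Therefore
\begin{equation}\label{G}
G:=2\theta S-Q_\theta=\eta A_y+(\eta+2)W+\theta\omega M+\langle1+2\eta-\eta\sigma\rangle .
\end{equation}

\begin{lemma}\label{lem:G}
At every $v\in X\setminus\{0\}$,
\begin{equation}\label{Gder}
(\tfrac32D_0+D_1+D_2)G>0,\qquad D_2G\ge0,\qquad (D_1+D_2)G\ge2\eta Y+2\eta pN-4W .
\end{equation}
\end{lemma}

\begin{proof}
The first expression equals $\partial_sG(v^s)|_{s=1}$. Each integral in \eqref{G} is nonnegative, and under $v\mapsto v^s$ it is multiplied by a positive power of $s$. Since $\omega M>0$, the first inequality follows.

The quantities $A_y,W,M$ do not depend on $a_2$. The function $g=1+2\eta-\eta\sigma$ is positive and nonincreasing on $[0,1]$. So \eqref{kernel} gives the second inequality. Finally,
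\[
(D_1+D_2)G=2\eta A_y-2(\eta+2)W+\langle g\rangle=2\eta Y+2\eta pN-4W+\langle1+\eta\sigma\rangle .\qedhere
\]
\end{proof}

\begin{proposition}\label{prop:aniso}
If $\frac4{\sqrt5}\le p<4$, then $Q_\theta<0$ on $\cB$.
\end{proposition}

\begin{proof}
Suppose that $v\in\cB$ and $Q_\theta(v)\ge0$. The set
\[
\mathcal C=\{a\in\R^3:\ S(U_av)\le S(v),\ K(U_av)\le0,\ Q_\theta(U_av)\ge0\}
\]
is closed and contains $0$. We claim that it is bounded. The map $U_a$ multiplies $M,A_y,A_z$ by $e^{2a_0}$, $e^{2a_0+2a_1}$, $e^{2a_0+2a_2}$ respectively, and along the orbit of $v$
\begin{equation}\label{orbit}
N=C_v\,A_y^{p/2}A_z^{p/4}M^{1-p/4}
\end{equation}
for a constant $C_v>0$. On $\mathcal C$ we have $G\le2\theta d$, so $A_y$ and $M$ are bounded. Since $K\le0$ and $P,H\ge0$, we also have $c\le A+\omega M\le CN$. As $p<4$, \eqref{orbit} now bounds $A_z$ from above. It then bounds $A_y,A_z,M$ away from zero. Hence $\mathcal C$ is compact.

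Let $w=U_av$ minimize $S$ over $a\in\mathcal C$. Since $S(w)<d$, we have $K(w)<0$. So $0$ is a local minimum of $a\mapsto S(U_aw)$ under the single constraint $Q_\theta(U_aw)\ge0$. From now on everything is evaluated at $w$. The gradient $DS=(I,Y,Z)$ is nonzero, because $\frac32I+Y+Z=K<0$. Thus the constraint is active, that is, $Q_\theta=0$. By Lagrange's rule $DS$ and $DQ_\theta$ are linearly dependent. Hence
\[
DG=\nu\,DS\qquad\text{for some }\nu\in\R .
\]

We use the three inequalities \eqref{Gder} in turn. The first reads $\nu K>0$, so $\nu<0$. The second reads $\nu Z\ge0$, so $Z\le0$. Since $Y+\theta Z=0$, it follows that
\[
Y\ge0,\qquad Q=Y+Z=-\eta Z\ge0 .
\]
Then \eqref{id3} and $K<0$ give
\begin{equation}\label{W1}
4W<(4-p)N .
\end{equation}
On the other hand, the last two inequalities in \eqref{Gder} give
\begin{equation}\label{W2}
0=\nu Q_\theta=(D_1+D_2)G+\eta D_2G\ge2\eta pN-4W .
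\end{equation}
By \eqref{W1} and \eqref{W2}, $2p(3p-4)<(4-p)^2$. This means $5p^2<16$, a contradiction.
\end{proof}

\begin{proof}[\textbf{Proof of Theorem \ref{th:main}}]
Proposition \ref{prop:aniso} and Lemma \ref{lem:blow} with $J=(0,\infty)$ give the strong instability, and blow-up when $K(\psi_0)<0$. If $S(\psi_0)<d$ and $K(\psi_0)\ge0$, then $\psi_0=0$ or $\psi_0\in\cA$, and the solution is global.
\end{proof}

\section{Strong instability of standing waves for large frequencies}

From now on we use the isotropic weight $\theta=1$. Put $\cZ_J=\{v\in\cB_J:Q(v)\ge0\}$. The next lemma reduces the emptiness of $\cZ_J$ to a question about the set $\{Q=\Gamma=0\}$. This degenerate part of the Pohozaev manifold is familiar from the study of normalized solutions, see \cite{Soave}.

\begin{lemma}\label{lem:iso}
Let $J$ be an interval that is closed in $(0,\infty)$. Suppose that $\cZ_J$ is nonempty and bounded in $H^1$, and that $M(v)<\sup J$ for all $v\in\cZ_J$. Then there is $w\in\cB_J$ with $Q(w)=\Gamma(w)=0$.
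\end{lemma}

\begin{proof}
Fix $v\in\cZ_J$ and let $F(a_0,a_1)=S(U_{(a_0,a_1,a_1)}v)$. Then
\[
\partial_0F=I,\qquad \partial_1F=Q,\qquad \partial_1^2F=2Q+\Gamma .
\]
Consider the closed set of $(a_0,a_1)$ at which $F\le S(v)$, $K\le0$, $Q\ge0$ and $M\in J$. The corresponding functions lie in $\cZ_J$, so $A$ and $M$ are bounded on this set. By \eqref{lower} and \eqref{ineq} they are also bounded away from zero. So the set is compact. Let $w$ correspond to a minimum of $F$ on it. Then $K(w)<0$.

If $Q(w)>0$, a small decrease of $a_1$ lowers $F$ within the set. Hence $Q(w)=0$, and $I(w)=\frac23K(w)<0$. If $\Gamma(w)\ne0$, then $\{\partial_1F=0\}$ is locally a graph over $a_0$, along which $F$ has derivative $I<0$. Since $M(w)<\sup J$, a small increase of $a_0$ along this graph lowers $F$ within the set. Hence $\Gamma(w)=0$.
\end{proof}

We need Lions' inequality $\|v\|_{L^3}^6\le CA(v)\iint|x-x'|^{-1}|v(x)|^2|v(x')|^2dxdx'$, see \cite{Lions87} or the proof of \cite[Lemma 3.3]{CFL}. Interpolating between $L^3$ and $L^6$, we obtain for $\lambda_2>0$
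\begin{equation}\label{lions}
N\le CA^{\frac{5p-2}6}(H/\lambda_2)^{\frac{4-p}6}.
\end{equation}

\begin{corollary}\label{cor:iso}
Let $\lambda_1,\lambda_2\ge0$, and assume that $p>\frac43$ or $\lambda_2>0$. Let $J=(0,\infty)$, or $J=[m,\infty)$ with $m>0$. If $\cZ_J\ne\emptyset$, there is $w\in\cB_J$ with $Q(w)=\Gamma(w)=0$. In particular, if $b=0$, then $Q<0$ on $\cB$.
\end{corollary}

\begin{proof}
By \eqref{id2}, $M$ and $H$ are bounded on $\cZ_J$, and so is $A$ if $p>\frac43$. If $p=\frac43$, then $K<0$ and \eqref{lions} give $A\le CN\le CA^{7/9}$. So Lemma \ref{lem:iso} applies. If $b=0$, then $\Gamma<0$ at every nonzero function.
\end{proof}

For $p=\frac43$ we need a finer estimate. In this case write
\[
E^0=\tfrac12A-N,\qquad h=P+H,\qquad \ell=(A/A(R))^{1/2},\qquad M_R=M(R).
\]
We have $2d^0=M_R$ and $A(R)=\frac32M_R$. The sharp Gagliardo--Nirenberg inequality \cite{W83} and the concavity of $t^{2/3}$ give
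\begin{equation}\label{GN}
-2E^0\le A\big((M/M_R)^{2/3}-1\big)\le\ell^2(M-M_R).
\end{equation}
We also use the compactness of its optimizing sequences \cite{Lions84,W86,Kwong}: if $A(v_k)=A(R)$, $M(v_k)\to M_R$ and $E^0(v_k)\to0$, then $v_k-e^{i\gamma_k}R(\cdot-\xi_k)\to0$ in $H^1$ for suitable $\gamma_k\in\R$ and $\xi_k\in\R^3$.

\begin{lemma}\label{lem:h}
Let $p=\frac43$ and $(\lambda_1,\lambda_2)=\varepsilon(\bar\lambda_1,\bar\lambda_2)$, where $\bar\lambda_1,\bar\lambda_2$ are fixed and $\varepsilon>0$. Write $h(R)=\varepsilon\kappa$. For each $\kappa'<\kappa$ there is $\delta>0$, independent of $\varepsilon$ and $b$, such that for $v\in\cX\setminus\{0\}$
\[
M(v)\le M_R+\delta,\quad E^0(v)\le\delta A(v)\qquad\Longrightarrow\qquad h(v)\ge\kappa'\varepsilon\,\ell(v).
\]
\end{lemma}

\begin{proof}
We may take $\varepsilon=1$ and $b=0$. The statement is invariant under mass-preserving dilations, so we may also assume $\ell=1$. Suppose that $v_k$ are counterexamples with $\delta\to0$. By \eqref{GN}, $M(v_k)\to M_R$ and $E^0(v_k)\to0$. Hence $h(v_k)=H(R)+P(R(\cdot-\xi_k))+o(1)$. If $\bar\lambda_1\le0$, then $P(R(\cdot-\xi_k))\ge P(R)$ by Newton's theorem. If $\bar\lambda_1>0$, then $v_k$ is even, so $R(\cdot-\xi_k)-R(\cdot+\xi_k)\to0$ in $L^2$, and thus $\xi_k\to0$. In both cases $\liminf h(v_k)\ge\kappa$, a contradiction.
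\end{proof}

\begin{proposition}\label{prop:pert}
Let $\omega=1$, and let $(b,\lambda_1,\lambda_2)\to0$ along a sequence. If $p=\frac43$, assume also that the coefficients are as in Lemma \ref{lem:h}, with $\kappa>0$ and $b^2=o(\varepsilon)$. Then there is a fixed $m>2d^0$ such that eventually $Q<0$ on $\cB_{(0,m]}$.
\end{proposition}

\begin{proof}
\emph{Case $p>\frac43$.} Take $m=2d^0+1$ and $J=(0,m]$. On $\cZ_J$ we have $|P|+|H|\le o(1)A^{1/2}$. So $A\le C$ by \eqref{id2}, and then $M\le2d^0+o(1)<m$ by \eqref{id1}. If $\cZ_J\neq\emptyset$ along a subsequence, Lemma \ref{lem:iso} gives $w\in\cB_J$ with $Q(w)=\Gamma(w)=0$. Here $P(w),H(w)\to0$, and $N(w)\ge c$ by \eqref{lower}. So $\Gamma(w)=0$ forces $W(w)\ge c$. Eventually,
\[
S^0(w)\le d-\tfrac12W+o(1)<d^0,\quad K^0(w)\le-\tfrac12W+o(1)<0,\quad Q^0(w)=W+o(1)>0 .
\]
This contradicts the last assertion of Corollary \ref{cor:iso}.

\emph{Case $p=\frac43$.} Fix $\kappa'\in(\frac{2\sqrt2}3\kappa,\kappa)$, take $\delta$ from Lemma \ref{lem:h}, and let $m=M_R+\delta$ and $J=(0,m]$. On $\cZ_J$ we have $E^0\le d+C\varepsilon A^{1/2}$. So there is a fixed $L$ such that $h\ge\kappa'\varepsilon\ell$ whenever $A\ge L$. When $A\le L$ we have $h\ge-C\varepsilon$. By \eqref{id1}, $M+h\le2d$ on $\cZ_J$. Therefore $\cZ_J$ is bounded in $H^1$ for each $\varepsilon$, and $M\le M_R+o(1)<m$ on it.

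If $\cZ_J\ne\emptyset$, take $w$ from Lemma \ref{lem:iso}. The equations $\Gamma(w)=Q(w)=0$ say that
\[
h=4W\ge0,\qquad 2E^0=W-h=-\tfrac34h\le0 .
\]
Thus $h\ge\kappa'\varepsilon\ell$ by Lemma \ref{lem:h}, and $M\ge M_R+\frac34h\ell^{-2}$ by \eqref{GN}. Now \eqref{id1} gives
\[
2d>2S(w)=M+\tfrac32h\ge M_R+\kappa'\varepsilon\Big(\frac{3\ell}2+\frac3{4\ell}\Big)\ge M_R+\frac3{\sqrt2}\kappa'\varepsilon .
\]
But $2d\le M_R+2\kappa\varepsilon+o(\varepsilon)$ by \eqref{upper}, and $\frac3{\sqrt2}\kappa'>2\kappa$. So $\cZ_J$ is eventually empty.
\end{proof}

\begin{proof}[\textbf{Proof of Theorem \ref{th:large}}]
Let $\omega\to\infty$ along any sequence, and apply \eqref{scale} with $\mu=\omega$. The new frequency is $1$ and the new coefficients tend to $0$. For $p=\frac43$ they are $(\varepsilon^2b,\varepsilon\lambda_1,\varepsilon\lambda_2)$ with $\varepsilon=\omega^{-1/2}$. Let $u$ be any ground state of the rescaled problem. By Lemma \ref{lem:limit}, $W(u),P(u),H(u)\to0$.

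(1) By \eqref{id1}, $M(u)\le2d^0+o(1)$, which is eventually less than the $m$ of Proposition \ref{prop:pert}. So Lemma \ref{lem:blow} applies with $\theta=1$ and $J=(0,m]$.

(2) From $Q(u)=I(u)=0$, \eqref{id1} and \eqref{id3} we get $E^0(u)\to0$, $M(u)\to M_R$ and $A(u)=\frac32M(u)+o(1)$. Thus $\ell(u)\to1$. We use \eqref{id1}, \eqref{upper} and Lemma \ref{lem:h} with $\kappa'=\frac32\kappa$ to find
\[
M(u)\le2d-h(u)\le M_R+\tfrac12\kappa\varepsilon+o(\varepsilon)<M_R .
\]
All solutions of mass less than $M_R$ are global \cite[Theorem 1.6(3)]{CFL}.
\end{proof}

\section{The cross-constrained level and small powers}

Observe that $\alpha\ge d$ holds if and only if $Q$ has no zero in $\cB$. We begin with the two halves of Theorem \ref{th:cross}(3). The ratio $|b|/\beta$ is invariant under \eqref{scale}.

\begin{lemma}\label{lem:weak}
Let $\lambda_1=0\le\lambda_2$. There is $c_*=c_*(p,\lambda_3)>0$ such that $Q<0$ on $\cB$ whenever $|b|<c_*\beta$.
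\end{lemma}

\begin{proof}
Otherwise there is a sequence of parameters with $|b|/\beta\to0$ and $\cZ_{(0,\infty)}\ne\emptyset$. After rescaling and passing to a subsequence, we are in one of two cases.

\emph{Case 1: $\omega=1$ and $\lambda_2\to0$.} Then $b\to0$. If $p=\frac43$, we also have $\lambda_2>0$ and $b^2=o(\lambda_2)$. By \eqref{id1}, $M\le2d=2d^0+o(1)$ on $\cZ_{(0,\infty)}$. This contradicts Proposition \ref{prop:pert}, applied with $\varepsilon=\lambda_2$ if $p=\frac43$.

\emph{Case 2: $\lambda_2=1$, $\omega_k\to\omega_*\in[0,\infty)$ and $b_k\to0$.} Write $d=d(b,\omega)$. We claim that
\begin{equation}\label{gap}
d(b_k,\omega_k)\le d(0,\omega_k)+o(1).
\end{equation}
By Lemma \ref{lem:var}(1), $d$ is nondecreasing in $\omega$. For $t\ge1$, the action of $v^t$ at frequency $t^4\omega$ is at most $t^7$ times the action of $v$ at frequency $\omega$. So $d(0,t^4\omega)\le t^7d(0,\omega)$, and $d(0,\cdot)$ is continuous on $(0,\infty)$. Hence $d(0,\omega_k)\to\inf_{\omega'>\omega_*}d(0,\omega')$.

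Fix $\omega'>\omega_*$, and let $u$ be a ground state for the parameters $(0,\omega')$. Approximating $u^s$ with $s>1$ close to $1$, we find $v\in C_c^\infty$ with $K(v)<0$ and $T(v)$ arbitrarily close to $d(0,\omega')$. Lemma \ref{lem:var}(2) applied to $v$ gives $\limsup d(b_k,\omega')\le d(0,\omega')$. This proves \eqref{gap}.

Corollary \ref{cor:iso} gives $w_k\in\cB$ with $Q(w_k)=\Gamma(w_k)=0$. If we delete the term $W$ from all functionals, then $w_k$ satisfies $K<0$ and $Q\ge0$. So the last assertion of that corollary implies $S(w_k)-\frac12W(w_k)\ge d(0,\omega_k)$. By \eqref{gap}, $W(w_k)\to0$. Since $\Gamma(w_k)=0$, we get
\[
H(w_k)\to0,\qquad (3p-4)N(w_k)\to0 .
\]
On the other hand, $K(w_k)<0$ and \eqref{lions} give $A+H\le CN\le C(A+H)^{(2p+1)/3}$, so $N(w_k)\ge c$. This is a contradiction if $p>\frac43$. If $p=\frac43$, the same inequalities give $N^{2/9}\le CH^{4/9}$, which is again a contradiction.
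\end{proof}

\begin{lemma}\label{lem:strong}
Let $\lambda_1=0\le\lambda_2$ and $p<p_0$. There is $C_*=C_*(p,\lambda_3)$ such that every ground state $u$ has $\Gamma(u)>0$ whenever $|b|>C_*\beta$.
\end{lemma}

\begin{proof}
Normalize $\omega+|b|=1$ and take $C_*\ge1$. Then $\beta<1/C_*$, and so $\lambda_2\le1$. A fixed function with $K<0$ for $\omega=b=\lambda_2=1$ has $K<0$ for all our parameters. Hence $d\le C$ by Lemma \ref{lem:var}(2). Since $2|b|M\le A+W$, the equations $T(u)=d$ and $K(u)=0$ give
\[
A+M\le C,\qquad A+M\le CN\le CA^{\frac{3p}4}M^{1-\frac p4}.
\]
So $N\ge c$ and $M\ge c$. By \eqref{ineq}, $H\le C\lambda_2$ and $W\ge cb^2$.

If $p>\frac43$, then \eqref{id4} gives $\Gamma(u)\ge cq-C(\omega+\lambda_2)$, which is positive for large $C_*$. If $p=\frac43$, then $\Gamma(u)=4W-H\ge cb^2-C\lambda_2$. When $\omega\ge\frac12$, we have $\lambda_2\le C\beta^2\le Cb^2/C_*^2$. When $\omega<\frac12$, we have $|b|>\frac12$ and $\lambda_2^2\le\beta<1/C_*$. In both cases $\Gamma(u)>0$ for large $C_*$.
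\end{proof}

\begin{proof}[\textbf{Proof of Theorem \ref{th:cross}}]
(1) Let $v\in\cB$. By \eqref{mono}, $K(v^s)\le s^7K(v)$ for $s\ge1$. So $v^s\in\cB$ and $S(v^s)\to-\infty$ as $s\to\infty$. By \eqref{id1}, $Q(v^s)\le2S(v^s)<0$ for large $s$. As $Q$ has no zero in $\cB$, we conclude that $Q(v)<0$. Lemma \ref{lem:blow} gives the strong instability.

Suppose that a ground state $u$ has $\Gamma(u)>0$. The function $F(a_0,a_1)=S(U_{(a_0,a_1,a_1)}u)$ has a critical point at $0$, with $\partial_1^2F(0)>0$. By \eqref{mono} its Hessian is negative in the direction $(\frac32,1)$, so it has negative determinant. Near $0$, the set $\{\partial_1F=0\}$ is a graph over $a_0$. The restriction $f(a_0)$ of $F$ to this graph satisfies
\[
f'(0)=0,\qquad f''(0)=\det\nabla^2F(0)/\partial_1^2F(0)<0 .
\]
For small $a_0>0$ we obtain a function with $Q=0$, $S<d$ and $K=\frac32f'(a_0)<0$. This contradicts $\alpha\ge d$.

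(2) If $\alpha<d$, Corollary \ref{cor:iso} gives $w$ with $Q(w)=\Gamma(w)=0$ and $I(w)=\frac23K(w)<0$. Since $q\le0$, this contradicts \eqref{id4}.

(3) This follows from Lemmas \ref{lem:weak} and \ref{lem:strong}, together with (1).
\end{proof}

\begin{proof}[\textbf{Proof of Theorem \ref{th:low}}]
(1) Let $J=[M(u),\infty)$. By Lemma \ref{lem:blow} it suffices to show that $\cZ_J=\emptyset$. If not, Corollary \ref{cor:iso} gives $w\in\cB_J$ with $Q(w)=\Gamma(w)=0$. By \eqref{id4}, $8\omega M(w)<qN(w)$. Since $4W(w)\ge\frac{3p(3p-4)}4N(w)$, \eqref{id1} gives $16E(w)\ge(9p^2-16)N(w)$. As $q>0$, we obtain
\[
(9p^2-16)\,\omega M(w)<2qE(w).
\]
But $M(w)\ge M(u)$ and $S(w)<S(u)$, so $E(w)<E(u)$. This contradicts \eqref{test}.

(2) We write $d_p(\omega)$ and $S_\omega$, $K_\omega$. Every ray $\{tv:t>0\}$ with $v\neq0$ meets $\{K_\omega=0\}$, and a ground state maximizes $S_\omega$ on its own ray. Hence
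\begin{equation}\label{nehari}
d_p(\omega)=\inf_{v\ne0}\max_{t>0}S_\omega(tv)=\frac{p\,\lambda_3^{-2/p}}{2(p+2)}\,j_p(\omega)^{1+\frac2p},\qquad j_p(\omega)=\inf_{v\ne0}\frac{A+W+\omega M}{\|v\|_{L^{p+2}}^2}.
\end{equation}
Since $j_p$ is concave, $d_p$ is locally Lipschitz. If $u$ is a ground state at frequency $\omega$, the smooth function $\omega'\mapsto\max_tS_{\omega'}(tu)$ touches $d_p$ from above at $\omega$. So $d_p'(\omega)=\frac12M(u)$ wherever the derivative exists.

Suppose that, for some $p$, all ground states of positive frequency are strongly unstable. Let $\omega'>\omega$, and let $u$ be a ground state at frequency $\omega$. Then $K_{\omega'}(u)>0$. The set $\cA$ at frequency $\omega'$ is open and consists of data of global solutions, so it does not contain $u$. Therefore $d_p(\omega')\le S_{\omega'}(u)$, that is,
\[
d_p(\omega')\le d_p(\omega)+d_p'(\omega)(\omega'-\omega)\qquad\text{for a.e. }\omega\in(0,\omega').
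\]
This says that $(d_p(\omega')-d_p(\omega))/(\omega'-\omega)$ is nonincreasing in $\omega\in(0,\omega')$. Hence $d_p$ is concave on $(0,\infty)$.

Next, $j_p(\omega)\to j_{4/3}(\omega)$ as $p\to\frac43^+$. The upper bound follows by using fixed test functions. The lower bound follows from H\"older's inequality, which gives $j_p\ge j_{4/3}^{1-t}j_4^{\,t}$ with $t\to0$, where $j_4>0$ by Sobolev's inequality.

If the assertion were false, $d_{4/3}$ would therefore be a pointwise limit of concave functions. By \eqref{scale}, the level for $p=\frac43$ and $b=0$ is $\omega d^0$. Applying Lemma \ref{lem:var}(2) with $b=0$ to a ground state $u$ of our problem, and using \eqref{upper} after rescaling, we find
\[
0<\tfrac37W(u)\le d_{4/3}(\omega)-\omega d^0\quad\text{for all }\omega>0,\qquad d_{4/3}(\omega)-\omega d^0=O(\omega^{-1})\quad\text{as }\omega\to\infty .
\]
A positive concave function on $(0,\infty)$ is nondecreasing, so it cannot tend to $0$ at infinity. This contradiction completes the proof.
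\end{proof}

\end{document}
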